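\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\SO{{\mathrm{SO}}}
\def\Alt{{\mathrm{Alt}}}
\def\Tr{{\mathrm{Tr}}}
\def\tr{{\mathrm{tr}}}
\def\ot{\mathbin{\bar\otimes}}

\begin{document}
\title{A finitely generated simple group with many characters and no invariant random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finitely generated group without nontrivial invariant random subgroups need not be character rigid. The example is an explicit simple group of infinite orthogonal matrices whose characters give rise to every separable McDuff factor.
\end{abstract}

\tableofcontents

\section{Introduction}

A {\em trace} on a countable group $G$ is a positive definite, conjugation-invariant function $\tau:G\to\C$ with $\tau(1)=1$. The traces form a Choquet simplex $\Tr(G)$ whose extreme points are called {\em characters}. The GNS representation of $\tau$ generates a finite von Neumann algebra $N_\tau$, which is a factor exactly when $\tau$ is a character (see \cite{BH20}). An {\em invariant random subgroup}, or IRS, is a random subgroup $H\le G$ with conjugation-invariant law \cite{AGV14}. Every IRS determines a trace:
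$$\tau(g):=\Pr(g\in H).$$

Vershik proposed this formula as a general method of finding characters \cite{Ve10}, and it does account for the characters of many inductive limits of symmetric groups \cite{DM13}. Rigidity theorems for the two notions also tend to come together, as they do for $\mathrm{SL}_n(\mathbb Z)$ with $n\ge 3$ \cite{SZ94, Be07}.

An infinite group is {\em character rigid} if its only characters are the constant function and the indicator function of the identity. It is {\em strongly simple} if every IRS is almost surely either trivial or the whole group. Equivalently, every ergodic probability-measure-preserving action, apart from the action on a point, is essentially free. Dudko and Medynets \cite{DM14} and Peterson and Thom \cite{PT16} proved that character rigid groups are strongly simple (see \cite[Corollary 15.F.10]{BH20}). This leaves the following.

\medskip
\noindent{\bf Converse problem for character rigidity}: {\em Is every infinite, finitely generated, strongly simple group character rigid?}
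\medskip

Finite generation removes an obvious source of characters. A countable simple group can be dense in a compact Lie group, but by Malcev's theorem an infinite finitely generated simple group has no nontrivial finite-dimensional representation. The standard examples are consistent with a positive answer. The simple Higman--Thompson groups are character rigid \cite{DM14}, while the simple groups derived from topological full groups of minimal subshifts have both nontrivial characters and nontrivial IRS's. Tarski monsters are strongly simple because they have only countably many subgroups, but their characters appear to be unknown. We know of no earlier answer to the problem, and we show that the answer is negative.

\begin{thm}\label{thm:main}
There is an infinite, finitely generated, simple group $G$ which is strongly simple and has continuum many characters.
\end{thm}

For this group the laws of IRS's form a line segment, yet the traces are universal in two senses. Let $R$ denote the hyperfinite II$_1$ factor. A II$_1$ factor $M$ is {\em McDuff} if $M\cong R\ot M$.

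\begin{thm}\label{thm:universal}
The group $G$ of Theorem \ref{thm:main} can be chosen so that
\begin{enumerate}
\item every McDuff factor with separable predual is isomorphic to $N_\tau$ for some character $\tau$ of $G$;
\item every metrizable Choquet simplex is affinely homeomorphic to a closed face of $\Tr(G)$.
\end{enumerate}
\end{thm}

Here is the idea. A diagonal limit of alternating groups has a character given by the normalized matrix trace. This character comes from an IRS, namely the stabilizer of a random point of a Cantor set. We replace permutation matrices by orthogonal matrices with real algebraic entries, and call the resulting limit $L$. The matrix trace survives but the IRS does not. Indeed, a commutator argument shows that a nontrivial IRS contains $\SO(U)$ for some subspace $U$. By Poincar\'e recurrence it also contains $\SO(U')$ for a tilted copy $U'$ of $U$, and these two groups generate the orthogonal group of a larger subspace. In \S\ref{sec:irs} we turn this into a criterion for an overgroup of $L$ to be strongly simple. In \S\ref{sec:group} we build a finitely generated overgroup which meets the criterion. Its elements are matrices over a group ring, and each trace of the coefficient group gives a trace of $G$.

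Several ingredients are adapted from earlier work. Lemma \ref{lem:comm} is a variant of Zheng's double commutator lemma for IRS's \cite{Zh19}, and it uses her method of conditional distributions. Finite generation is obtained with directed generators, as in the branch groups of Neumann \cite{Ne86} and Segal \cite{Se01} and the simple groups of Kionke and Schesler \cite{KS23}. Letting the coefficient group act through finite quotients on a dense set of small measure imitates constructions of simple C$^*$-algebras by Goodearl \cite{Go92} and Dadarlat \cite{Da00}.

We do not decide whether a counterexample can be finitely presented, have property (T), or be a Tarski monster.

\section{Invariant random subgroups and limits of orthogonal groups}\label{sec:irs}

Let $K$ be the countable field of real algebraic numbers. A {\em Euclidean space} will mean a finite-dimensional $K$-vector space $U$ with a positive definite inner product, and $\SO(U)$ is its group of $K$-linear isometries of determinant one. If $U$ is a subspace of a larger Euclidean space, then $\SO(U)$ is understood to act trivially on $U^\perp$. For a finite set $Y$, the space $K^Y$ has orthonormal basis $\{e_y\}_{y\in Y}$, and $\Alt(Y)\le \SO(K^Y)$.

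Positive elements of $K$ have square roots, so the following hold as they do over $\R$. Every Euclidean space has an orthonormal basis. If $\dim U\ge2$ then $\SO(U)$ is transitive on unit vectors. The group $\SO(K^Y)$ is generated by rotations in coordinate planes. Note also that the plane rotation with cosine $3/5$ has infinite order.

Fix odd integers $m_1,m_2,\ldots\ge 3$ and set
$$X_k:=\{0,\ldots,m_k-1\},\quad Y_k:=X_1\times\cdots\times X_k,\quad U_k:=K^{Y_k},\quad L_k:=\SO(U_k).$$
Since $U_{k+1}=U_k\otimes K^{X_{k+1}}$, the map $a\mapsto a\otimes 1$ embeds $L_k$ in $L_{k+1}$. Let $L:=\bigcup_k L_k$. This section proves the following criterion.

\begin{thm}\label{thm:criterion}
Let $G$ be a countable group containing $L$. Suppose that
\begin{enumerate}
\item the normal closure of $L$ is $G$;
\item for every $g\in G\setminus\{1\}$ there is an $r\in L$ such that $grg^{-1}\in L$ and $gr^ng^{-1}\ne r^n$ for all $n\ge1$.
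\end{enumerate}
Then $G$ is strongly simple. In particular, $G$ is simple.
\end{thm}

\subsection{Orthogonal groups over $K$}

\begin{lem}\label{lem:perp}
Let $U$ be a Euclidean space of odd dimension and let $1\ne h\in\SO(U)$. Then there are an integer $j$ and a unit vector $v\in U$ with $h^jv\perp v$.
\end{lem}

\begin{proof}
The map $h$ has a complex eigenvalue different from $1$, so some power $h^j$ has an eigenvalue with negative real part. The quadratic form $v\mapsto\langle h^jv,v\rangle$ therefore takes a negative value on $U\otimes\R$. By density it is negative at some $v_0\in U$. Since $\dim U$ is odd, $h$ fixes a nonzero $v_1\in U$, and there the form is positive. The vectors $v_0,v_1$ are linearly independent, and the form vanishes at $v_0+tv_1$ for a real root $t$ of a quadratic polynomial over $K$. Normalize this vector.
\end{proof}

The next two lemmas are classical over $\R$. We include the proofs over $K$.

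\begin{lem}\label{lem:simple}
The group $\SO(K^3)$ is simple.
\end{lem}

\begin{proof}
Let $\iota_v$ denote the half-turn about the unit vector $v$. Half-turns are all conjugate. They generate the group, because each element is a product of two reflections and the negative of a reflection is a half-turn. By Lemma \ref{lem:perp}, a nontrivial normal subgroup contains some $g$ with $gv\perp v$ for a unit vector $v$. It then contains $g\iota_vg^{-1}\iota_v=\iota_{gv}\iota_v$, which is a half-turn.
\end{proof}

\begin{lem}\label{lem:hyperplanes}
Let $W_1\ne W_2$ be hyperplanes in a Euclidean space $U$ of dimension at least $3$. Then $\SO(W_1)$ and $\SO(W_2)$ generate $\SO(U)$.
\end{lem}

\begin{proof}
Let $J$ be the group they generate, $n_1$ a unit normal to $W_1$, and $\Omega:=Jn_1$. The group $J$ contains the full stabilizer in $\SO(U)$ of each point of $\Omega$. So it is enough to show that $\Omega$ contains every unit vector.

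The projection of $n_1$ to $W_2$ is nonzero. Hence a small rotation in $W_2$ moves $n_1$ by some angle $\alpha\in(0,\pi/2)$. Using stabilizers, we see that $\Omega$ contains every unit vector at angle exactly $\alpha$ from a point of $\Omega$.

Now let $n\in\Omega$ and let $w$ be a unit vector with $c:=\langle n,w\rangle\ge\cos\alpha$. The vector $\frac{\cos\alpha}{1+c}(n+w)$ has inner product $\cos\alpha$ with both $n$ and $w$, and its squared length is $2\cos^2\alpha/(1+c)\le 1$. Adding a vector orthogonal to $n$ and $w$ gives a unit vector at angle $\alpha$ from both. Thus $w\in\Omega$. The unit vectors of $U$ are dense in the real unit sphere, which is connected. So any two of them are joined by a finite chain of unit vectors of $U$ with steps of angle at most $\alpha$, and the lemma follows.
\end{proof}

\subsection{A commutator lemma}

\begin{lem}\label{lem:comm}
Let $H$ be an IRS of a countable group $G$ and let $C\le G$ be an infinite simple subgroup. Let $h\in G$ be such that $hCh^{-1}$ centralizes $C$. Then almost surely, $h\in H$ implies $C\le H$.
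\end{lem}

\begin{proof}
Consider the random subgroups
$$N:=H\cap C,\qquad N':=h^{-1}(H\cap hCh^{-1})h$$
of $C$. If $h\in H$ then $N=N'$. Conjugating $H$ by $c\in C$ replaces $(N,N')$ with $(cNc^{-1},N')$. So the conditional law of $N$ given $N'$ is almost surely invariant under conjugation by $C$. Such a law gives mass zero to any subgroup with infinitely many $C$-conjugates. Hence, almost surely on the event $N=N'$, the normalizer of $N$ has finite index in $C$. Since $C$ is infinite and simple, this forces $N=\{1\}$ or $N=C$.

It remains to show that the event $\{h\in H,\ H\cap C=\{1\}\}$ is null. Suppose not. As $C$ is infinite, two of its translates by distinct elements of $C$ meet in a set of positive measure. So there is a $c\in C\setminus\{1\}$ such that, with positive probability, $H\cap C=\{1\}$ and $H$ contains both $h$ and $chc^{-1}$. In that case $H$ contains $cf$, where $f:=hc^{-1}h^{-1}$ centralizes $C$. The events
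$$E_b:=\{H\cap C=\{1\},\ bf\in H\}\qquad (b\in C)$$
are pairwise disjoint, and conjugation by $a\in C$ carries $E_b$ to $E_{aba^{-1}}$. But $E_c$ has positive probability and the conjugacy class of $c$ in $C$ is infinite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $H$ be an IRS of $G$. Each assertion below involves only countably many elements and subspaces, so the exceptional null sets can be combined.

\medskip\noindent{\em Step 1: almost surely, $H\ne\{1\}$ implies $H\cap L\neq\{1\}$.} Let $g\ne1$ and let $r$ be as in hypothesis (2). By Poincar\'e recurrence for conjugation by $r$, almost every $H$ which contains $g$ also contains $r^{-n}gr^n$ for some $n\ge1$. It then contains $r^{-n}(grg^{-1})^n$, a nontrivial element of $L$.

\medskip\noindent{\em Step 2: let $1\ne h\in L_k$ and $l>k$. There is a $3$-dimensional subspace $U\subset U_l$ such that almost surely, $h\in H$ implies $\SO(U)\le H$.} By Lemma \ref{lem:perp} there are $j$ and a unit vector $v\in U_k$ with $h^jv\perp v$. Take a $3$-dimensional subspace $W\subset K^{X_{k+1}\times\cdots\times X_l}$ and put $U:=v\otimes W$. Then $h^jU\perp U$, so $h^j\SO(U)h^{-j}$ centralizes $\SO(U)$. Now apply Lemmas \ref{lem:simple} and \ref{lem:comm}.

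\medskip\noindent{\em Step 3: let $U\subset U_l$ have dimension at least $3$. Almost surely, $\SO(U)\le H$ implies $L_l\le H$.} Suppose $U\neq U_l$. Choose unit vectors $v\in U$ and $w\in U^\perp$, and a rotation $r$ of infinite order in the plane they span. For $n\ge1$ we have $r^nw\ne\pm w$, so $U$ and $r^nU$ are distinct hyperplanes in $U\oplus Kw$. By Poincar\'e recurrence, almost every $H$ which contains $\SO(U)$ also contains $\SO(r^nU)$ for some $n\geq 1$. By Lemma \ref{lem:hyperplanes} it contains $\SO(U\oplus Kw)$. The claim follows by induction on the codimension of $U$.

\medskip
Together these steps show that almost surely $H=\{1\}$ or $L\le H$. The same is true of $g^{-1}Hg$ for each $g\in G$. So almost surely $H$ is trivial or contains every conjugate of $L$, and in the second case $H=G$ by hypothesis (1). Simplicity follows because a normal subgroup is a constant IRS.
\end{proof}

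\section{A finitely generated example}\label{sec:group}

Let $\Gamma:=A_1*\cdots*A_7$, where each $A_i$ is a copy of $\Alt(5)$, and let $S:=A_1\cup\cdots\cup A_7$. The group $\Gamma$ is perfect and residually finite. Choose homomorphisms $q_k:\Gamma\to Q_k$ onto finite groups, for $k\ge2$, whose kernels decrease and have trivial intersection.

Choose odd multiples $m_k\ge15$ of $5$, with $m_k\ge 2^k|Q_k|$ for $k\geq 2$, and define $X_k,Y_k,U_k,L_k$ and $L$ as in \S\ref{sec:irs}. For $k\ge 2$, identify $Q_k$ with a subset of $X_k\setminus\{0,\ldots,4\}$. Finally, let $\theta_1,\theta_2,\ldots$ list the angles whose sine and cosine lie in $K$, each of them infinitely often.

We will use the following elementary fact about finite sets $T,T'$ with at least three elements:
\begin{equation}\label{eqn:overlap}
T\cap T'\ne\emptyset\quad\Longrightarrow\quad\langle\Alt(T),\Alt(T')\rangle=\Alt(T\cup T').
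\end{equation}

\subsection{The generators}

\begin{lem}\label{lem:rho}
For every $k\geq 1$ there is a homomorphism $\rho_k:\Gamma\to\SO(K^{X_k})$ such that
\begin{enumerate}
\item its image contains $\Alt(X_k)$ and the rotations by $\pi/4$ and by $\theta_k$ in the plane of $e_0,e_1$;
\item for each $s\in S$, either $\rho_k(s)$ is a permutation matrix or it fixes $e_i$ for all $i\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
Read the elements of $X_k$ modulo $m_k$. Let $A_1$ act in the natural way on all the blocks $\{5i,\ldots,5i+4\}$ simultaneously, and let $A_2$ do the same on the blocks $\{5i+1,\ldots,5i+5\}$. Let $A_3$ act on $\{0,\ldots,4\}$ only.

Let $T\supset\{0,\ldots,4\}$ be maximal such that the group generated by these permutations contains $\Alt(T)$. By (\ref{eqn:overlap}), any element $a$ of that group with $aT\cap T\ne\emptyset$ preserves $T$. This applies to all elements of $A_1$ and $A_2$, since each preserves a block with at least four points in $T$. As $A_1$ and $A_2$ generate a transitive group, $T=X_k$.

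A rotation in the plane of $e_0,e_1$ is a product of two reflections in vectors of that plane. Multiply both by the reflection in $e_2$. This writes the rotation as a product of two involutions of $K^{\{0,\ldots,4\}}$, each with a $2$-dimensional $(-1)$-eigenspace. Such an involution is orthogonally conjugate to a double transposition, so it lies in a copy of $\Alt(5)$ in $\SO(K^{\{0,\ldots,4\}})$. Our two rotations need four such copies, and we map $A_4,\ldots,A_7$ onto them.
\end{proof}

Let $X:=\prod_{k\ge1}X_k$ and let $V$ be the free right $K[\Gamma]$-module with basis $\{e_x\}_{x\in X}$. Give $V$ the inner product over $K$ for which the vectors $e_x\gamma$, with $x\in X$ and $\gamma\in\Gamma$, are orthonormal. By an {\em operator} we mean a module automorphism of $V$ which preserves the inner product. It is {\em supported on} $E\subset X$ if it fixes $e_x$ for all $x\notin E$. Operators with disjoint supports commute.

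We write points of $X$ and $Y_k$ as words, and $Y_0$ consists of the empty word. If $y\in Y_k$ and $z\in\prod_{j>k}X_j$, we identify $e_{yz}$ with $e_y\otimes e_z$. In this way $L_k$ acts on $V$ through the first $k$ coordinates, and $L$ becomes a group of operators.

For $w\in Y_k$ and $a\in\SO(K^{X_{k+1}})$, let $a^{[w]}\in L_{k+1}$ act by $a$ on coordinate $k+1$ of the words beginning with $w$, and trivially on all other words. For $\gamma\in\Gamma$ define
$$d_w(\gamma):=\prod_{j\ge0}\rho_{k+j+2}(\gamma)^{[w0^j1]}.$$
The factors have disjoint supports, so $d_w$ is a well-defined homomorphism. It satisfies
\begin{equation}\label{eqn:recursion}
d_w(\gamma)=d_{w0}(\gamma)\,\rho_{k+2}(\gamma)^{[w1]}.
\end{equation}
We write $d$ for $d_w$ when $w$ is empty.

Next let
$$Z:=\{x\in X:~x_1=0\textrm{ and }x_k\notin Q_k\textrm{ for all }k\ge2\}.$$
Define an action $u$ of $\Gamma$ by operators as follows.
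\begin{itemize}
\item If $x_1\ne0$, then $u(\gamma)e_x:=e_x$.
\item If $x\in Z$, then $u(\gamma)e_x:=e_x\gamma$.
\item Otherwise let $k\ge2$ be least with $x_k\in Q_k$. Then $u(\gamma)e_x:=e_{x'}$, where $x'$ is obtained from $x$ by replacing $x_k$ with $q_k(\gamma)x_k$.
\end{itemize}

Our group is
$$G:=\langle\rho_1(\Gamma),\,d(\Gamma),\,u(\Gamma)\rangle.$$
Every element of $G$ is a product of the finitely many operators $\rho_1(s),d(s),u(s)$ with $s\in S$. We call these the {\em generators}.

\begin{lem}\label{lem:contains}
The group $G$ contains $L$, and the normal closure of $L$ is $G$.
\end{lem}

\begin{proof}
We first show that $G$ contains $\rho_{k+1}(\Gamma)^{[w]}$ and $d_w(\Gamma)$ for all $k\geq 0$ and $w\in Y_k$. This holds for the empty word. Suppose it holds for $w\in Y_k$. Conjugating (\ref{eqn:recursion}) by $\Alt(X_{k+1})^{[w]}$ shows that $G$ contains
$$D_{ij}(\gamma):=d_{wi}(\gamma)\,\rho_{k+2}(\gamma)^{[wj]}$$
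for all distinct $i,j\in X_{k+1}$. For distinct $i,j,l$, comparing supports gives
$$[D_{ij}(\gamma),D_{il}(\gamma')]=d_{wi}([\gamma,\gamma']),\qquad [D_{ji}(\gamma),D_{li}(\gamma')]=\rho_{k+2}([\gamma,\gamma'])^{[wi]},$$
where $[a,b]=aba^{-1}b^{-1}$. As $\Gamma$ is perfect, the claim holds for $wi$.

Next we show by induction that $\Alt(Y_k)\le G$. The case $k=1$ is part of Lemma \ref{lem:rho}. Assume the claim for $k$. Fix $w\in Y_{k-1}$ and put $y:=w0$ and $y':=w1$. By the first paragraph, $G$ contains the rotation $t\in L_k$ by $\pi/4$ in the plane of $e_y,e_{y'}$, for which $te_{y'}=(e_{y'}-e_y)/\sqrt2$. It also contains the element $\delta\in L_{k+1}$ which negates $e_{y'0}$ and $e_{y'1}$ and fixes the other basis vectors, since $\delta$ is the fourth power of such a rotation at the next level. The $(-1)$-eigenspace of the involution $t\delta t^{-1}$ is spanned by $e_{y'0}-e_{y0}$ and $e_{y'1}-e_{y1}$. So $t\delta t^{-1}$ is the double transposition
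$$(y0\ \ y'0)(y1\ \ y'1)$$
of $Y_{k+1}$. Now $G$ contains $\Alt(yX_{k+1})$, its conjugate by this double transposition, and $\Alt(y'X_{k+1})$. By (\ref{eqn:overlap}) it contains $\Alt(yX_{k+1}\cup y'X_{k+1})$. Conjugating by $\Alt(Y_k)$ gives the same for every pair of distinct points of $Y_k$. By (\ref{eqn:overlap}) again, $\Alt(Y_{k+1})\le G$.

Consider a rotation by $\theta$ in a coordinate plane of $U_k$, and choose $l\ge k$ with $\theta_l=\theta$. As an element of $L_l$, it is a product of rotations by $\theta$ in coordinate planes of $U_l$. By the first paragraph $G$ contains one rotation of that kind, and the others are conjugate to it under $\Alt(Y_l)$. Hence $L\le G$.

Finally, the groups $d(\Gamma)$ and $u(\Gamma)$ are supported on $\{x:x_1\in\{0,1\}\}$. Choose $p\in\Alt(X_1)$ which moves $\{0,1\}$ off itself. If $a,b$ both lie in one of these two groups, then $pa^{-1}p^{-1}$ commutes with $a$ and $b$, so $[a,b]=[[a,p],b]$. Both groups are perfect, so they lie in the normal closure of $p\in L$. Since $\rho_1(\Gamma)\le L$, the proof is complete.
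\end{proof}

\subsection{The local structure of group elements}

Say that $g\in G$ is {\em finitary at} $w\in Y_j$, with {\em value} $\eta\in U_j$, if $g(e_w\otimes e_z)=\eta\otimes e_z$ for every $z\in\prod_{i>j}X_i$. In that case $g$ is also finitary at each longer word $ww'$, with value $\eta\otimes e_{w'}$.

\begin{lem}\label{lem:finitary}
Let $g\in G$ and $x\in X$. Then $g$ is finitary at some word $w$, with a value $\eta$ such that for each sign $\epsilon=\pm1$,
$$\eta=\epsilon e_w\quad\Longleftrightarrow\quad ge_x=\epsilon e_x.$$
\end{lem}

\begin{proof}
Write $g=g_n\cdots g_1$ as a product of generators. Let $F$ be the set of $x'\in X$ such that some $e_{x'}\gamma$ occurs in one of the vectors $g_i\cdots g_1e_x$, for $0\le i\le n$. This set is finite, and its points differ from $x$ in finitely many coordinates. Choose $k$ so large that the following hold for every $x'\in F$:
\begin{enumerate}
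\item[(a)] $x'$ agrees with $x$ in all coordinates after the $k$-th;
\item[(b)] the first nonzero coordinate of $x'$, if there is one, has index less than $k$;
\item[(c)] the least $i\ge2$ with $x'_i\in Q_i$, if there is one, is at most $k$.
\end{enumerate}
Write $x=y_0z_0$ with $y_0\in Y_k$, and
$$ge_x=\sum_{y\in Y_k}\sum_{\gamma\in B}a(y,\gamma)\,e_{yz_0}\gamma,$$
where $a(y,\gamma)\in K$ and $B\subset\Gamma$ is a finite set containing the identity. Choose $j\ge k+2$ such that $q_j$ is injective on $B$. For $y\in Y_k$ and $\gamma\in\Gamma$, let $w(y,\gamma)\in Y_j$ be the word consisting of $y$, then $j-k-1$ copies of the symbol $2$, then $q_j(\gamma)$.

Fix $z\in\prod_{i>j}X_i$ and define a $K$-linear map by
$$\Phi(e_{yz_0}\gamma):=e_{w(y,\gamma)z}\qquad(y\in Y_k,\ \gamma\in\Gamma).$$
We claim that $\Phi(he_{x'}\gamma)=h\Phi(e_{x'}\gamma)$ for every generator $h$, every $x'\in F$ and every $\gamma\in\Gamma$. By (b) and (c), $h$ acts on $e_{x'}\gamma$ and on $\Phi(e_{x'}\gamma)$ through the first $k$ coordinates, and in the same way, except possibly in two cases.

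The first case is $h=d(s)$ and $x'=0^\infty$. Then $h$ fixes both vectors, because $w(0^k,\gamma)$ begins with $0^k2$. The second is $h=u(s)$ and $x'=yz_0\in Z$. Then $he_{x'}\gamma=e_{x'}s\gamma$. Since $2\notin Q_i$ for all $i$, the operator $h$ acts on $w(y,\gamma)z$ at coordinate $j$ and turns it into $w(y,s\gamma)z$. This proves the claim.

By induction along the product, $g\Phi(e_x)=\Phi(ge_x)$. Since $z$ is arbitrary, $g$ is finitary at $w:=w(y_0,1)$ with value
$$\eta=\sum_{y\in Y_k}\sum_{\gamma\in B}a(y,\gamma)\,e_{w(y,\gamma)}.$$
The words in this sum are distinct, which gives the stated equivalence.
\end{proof}

\begin{lem}\label{lem:minus}
The operator $-1$ does not belong to $G$.
\end{lem}

\begin{proof}
Let $g=g_n\cdots g_1$ be a product of generators, and choose $k\geq 1$ with $m_{k+1}>5(2|S|)^n$. We truncate each generator $h$ to an orthogonal map $\bar h$ of $U_k$. For $\rho_1(s)$ nothing changes. For $d(s)$ we keep only the factors $\rho_{j+2}(s)^{[0^j1]}$ with $j+2\le k$. For $u(s)$ we apply the defining rule to words of length $k$, and fix the words with no coordinate in $Q_2,\ldots,Q_k$. Each of these three rules defines a representation of the perfect group $\Gamma$, so $\det\bar h=1$.

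Define a $K$-linear map $P:V\to U_k$ by $P(e_x\gamma):=e_{x_1\cdots x_k}$. We claim that
\begin{equation}\label{eqn:truncate}
P(he_x\gamma)=\bar hP(e_x\gamma)\qquad\textrm{whenever }x_{k+1}\ge5.
\end{equation}
This is immediate unless $h=d(s)$ and $x$ begins with $0^j1$ for some $j\ge k-1$. Since $x_{k+1}\ge5$, this forces $j=k-1$. Then $h$ acts on coordinate $k+1$, and by Lemma \ref{lem:rho}(2) it sends $e_x\gamma$ to another basis vector. So both sides of (\ref{eqn:truncate}) equal $e_{x_1\cdots x_k}$.

As long as coordinate $k+1$ is at least $5$, a generator can change it only by a permutation from the following list: those $\rho_{k+1}(s)$ which are permutations, and left multiplication by $q_{k+1}(s)$ on $Q_{k+1}$, extended by the identity. Here $s$ ranges over $S$. The list has at most $2|S|$ members and includes the identity. By the choice of $k$, there is an $i\in X_{k+1}$ which no product of at most $n$ of these permutations sends into $\{0,\ldots,4\}$. For every $x$ with $x_{k+1}=i$, we may therefore apply (\ref{eqn:truncate}) $n$ times to get
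$$P(ge_x)=\bar g_n\cdots\bar g_1e_{x_1\cdots x_k}.$$
If $g=-1$, then $\bar g_n\cdots\bar g_1=-1$ on $U_k$. This is impossible, because $\dim U_k$ is odd and the product has determinant one.
\end{proof}

\begin{cor}\label{cor:irs}
The group $G$ is simple and strongly simple.
\end{cor}

\begin{proof}
By Lemma \ref{lem:contains}, we only need to check hypothesis (2) of Theorem \ref{thm:criterion}. Let $g\ne1$.

Suppose first that $ge_x\ne\pm e_x$ for some $x$. By Lemma \ref{lem:finitary}, $g$ is finitary at some $w\in Y_j$ with a value $\eta\ne\pm e_w$, and $\eta$ is a unit vector. Let $W\subset K^{X_{j+1}}$ be a plane and let $r\in L_{j+1}$ be a rotation of infinite order in $e_w\otimes W$. Because $g$ is an isometry, $grg^{-1}$ is the corresponding rotation in $\eta\otimes W$, so it lies in $L_{j+1}$. The two planes are different, so $gr^ng^{-1}\ne r^n$ for all $n\ge1$.

Otherwise $ge_x=\pm e_x$ for every $x$. Both signs occur, by Lemma \ref{lem:minus} and because $g\neq 1$. By Lemma \ref{lem:finitary}, $g$ is finitary at words $w,w'$ with values $e_w$ and $-e_{w'}$. After extending one of them we may assume that they have the same length. A rotation $r$ of infinite order in the plane of $e_w,e_{w'}$ then satisfies $grg^{-1}=r^{-1}$, as required.
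\end{proof}

\subsection{Traces}

\begin{thm}\label{thm:traces}
There is an affine homeomorphism $\phi\mapsto\tau_\phi$ from $\Tr(\Gamma)$ onto a closed face of $\Tr(G)$ such that $N_{\tau_\phi}\cong R\ot N_\phi$.
\end{thm}

\begin{proof}
Let $\mu$ be the product of the uniform measures on the $X_k$. For $x\in X$, let $[x]$ be the set of points which differ from $x$ in finitely many coordinates. The full matrix algebra of $\C^{Y_k}$ acts on each $\ell^2([x])$ through the first $k$ coordinates, and hence on
$$\mathcal H:=\int_X^\oplus\ell^2([x])~d\mu(x).$$
These matrix algebras generate the von Neumann algebra of the tail equivalence relation, which is $R$ \cite{FM77}. Its trace $\tr$ is the vector state of the field $x\mapsto e_x$. For each Borel set $E\subset X$, it contains the projection $1_E$ onto the fibers $\ell^2([x]\cap E)$.

Let $\phi\in\Tr(\Gamma)$ and let $\sigma:\Gamma\to N_\phi$ be its GNS representation on $L^2(N_\phi)$. The group $G$ acts on
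$$V\otimes_{K[\Gamma]}L^2(N_\phi)=\bigoplus_{x\in X}e_x\otimes L^2(N_\phi).$$
Each generator preserves the inner product and the summand belonging to each class $[x]$, and it has Borel matrix entries. Completing and integrating over $x$ gives a unitary representation $\pi$ of $G$ on $\mathcal H\otimes L^2(N_\phi)$.

We claim that $\pi(G)''=R\ot N_\phi$. The operators $\pi(\rho_1(\gamma))$, $\pi(d(\gamma))$ and $\pi(u(\gamma))(1_{X\setminus Z}\otimes 1)$ are strongly convergent sums of finite matrices, so they lie in $R\otimes1$. Moreover
\begin{equation}\label{eqn:corner}
\pi(u(\gamma))(1_Z\otimes1)=1_Z\otimes\sigma(\gamma).
\end{equation}
This gives one inclusion. For the other, $L_k$ spans the full matrix algebra of $\C^{Y_k}$, so $\pi(G)''\supset R\otimes1$. By (\ref{eqn:corner}), $\pi(G)''$ contains $1_Z\otimes\sigma(\gamma)$. Now
$$\mu(Z)\ge \frac1{m_1}\Big(1-\sum_{k\ge2}2^{-k}\Big)>0.$$
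As $R$ is a finite factor, there are finitely many partial isometries $v_i\in R$ with $\sum_iv_i1_Zv_i^*=1$. So $1\otimes\sigma(\gamma)\in\pi(G)''$, and the claim follows.

Put $\tau_\phi:=(\tr\otimes\phi)\circ\pi$. Since $\tr\otimes\phi$ is a faithful normal trace on $\pi(G)''$, we have $\tau_\phi\in\Tr(G)$ and $N_{\tau_\phi}\cong R\ot N_\phi$.

Let $c_g(x)\in K[\Gamma]$ be the coefficient of $e_x$ in $ge_x$. For any normal state $\omega$ on $N_\phi$,
\begin{equation}\label{eqn:formula}
(\tr\otimes\omega)(\pi(g))=\int\omega\big(\sigma(c_g(x))\big)~d\mu(x).
\end{equation}
In particular $\tau_\phi(g)=\int\phi(c_g(x))\,d\mu(x)$. The integrand is a matrix coefficient of a unitary, so it is bounded by $1$. Thus $\phi\mapsto\tau_\phi$ is affine, and it is continuous by dominated convergence. It is injective because $\tau_\phi(u(\gamma))-\mu(Z)\phi(\gamma)$ does not depend on $\phi$. By compactness it is a homeomorphism onto a closed set.

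To see that this set is a face, suppose $\tau_\phi=t\tau'+(1-t)\tau''$ with $\tau',\tau''\in\Tr(G)$ and $0<t<1$. Then $\tau'$ is dominated by a multiple of $\tau_\phi$, so it has a positive density in the center of $R\ot N_\phi$. This density has the form $1\otimes b$ with $b$ central in $N_\phi$. By (\ref{eqn:formula}), $\tau'=\tau_{\phi'}$ for the trace $\phi'(\gamma):=\phi(b\sigma(\gamma))$.
\end{proof}

It remains to supply traces of $\Gamma$. Let $\mathbb F$ be the free group on $f_1,\ldots,f_6$.

\begin{lem}\label{lem:free}
There is an affine homeomorphism $\psi\mapsto\phi_\psi$ from $\Tr(\mathbb F)$ onto a closed face of $\Tr(\Gamma)$ such that $N_{\phi_\psi}\cong M_3(N_\psi)$.
\end{lem}

\begin{proof}
Let $\kappa$ be a $3$-dimensional irreducible unitary representation of $\Alt(5)$, and let $T_i:=\mathrm{diag}(f_i,1,1)$. Represent $A_7$ by $\kappa$, and represent $A_i$ by $T_i\kappa T_i^*$ for $i\le6$. This defines a homomorphism $C^*(\Gamma)\to M_3(C^*(\mathbb F))$. Its image contains the matrix units $E_{jl}$ and the elements $T_iE_{12}T_i^*=f_iE_{12}$, so it is onto. The tracial states of $M_3(C^*(\mathbb F))$ are the tensor products of the normalized matrix trace with the traces $\psi$ of $\mathbb F$. Their pullbacks $\phi_\psi$ are exactly the tracial states of $C^*(\Gamma)$ which vanish on the kernel, and these form a closed face.
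\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G$ is finitely generated by definition, and it is infinite because it contains $L$. It is simple and strongly simple by Corollary \ref{cor:irs}. By Theorem \ref{thm:traces} and Lemma \ref{lem:free}, $\Tr(\mathbb F)$ is affinely homeomorphic to a closed face of $\Tr(G)$. So distinct characters of $\mathbb F$ give distinct characters of $G$. The homomorphisms from $\mathbb F$ to the circle already provide continuum many.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $M$ be a McDuff factor with separable predual, generated by self-adjoint contractions $a_1,a_2,\ldots$. Choose nonzero pairwise orthogonal projections $p_1,p_2,\ldots\in R$ and let $a:=\sum_ip_i\otimes a_i$. The von Neumann algebra generated by $R\otimes1$ and $a$ contains each $p_i\otimes a_i$. Since $R$ is a factor, it contains each $1\otimes a_i$. The factor $R$ is generated by two unitaries, being the crossed product of an irrational rotation. So $M\cong R\ot M$ is generated by three unitaries, namely those two and $\exp(\sqrt{-1}\,a)$. Hence $M\cong N_\psi$ for a character $\psi$ of $\mathbb F$. The corresponding character $\tau$ of $G$ satisfies
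$$N_\tau\cong R\ot M_3(M)\cong R\ot M\cong M.$$
This proves (1).

For (2) we use two published results. The simplex $\Tr(\mathbb F)$ is the Poulsen simplex \cite{OSV25}. Every metrizable Choquet simplex is affinely homeomorphic to a closed face of the Poulsen simplex \cite{LOS78}. Since $\Tr(\mathbb F)$ is affinely homeomorphic to a closed face of $\Tr(G)$, (2) follows.
\end{proof}

\end{document}
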